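\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\levy}{L\'evy }
\newenvironment{pf}[1][Proof]{\noindent{\bf #1}\ }{\ $\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf Inhomogeneous \levy processes in homogeneous spaces\\ with arbitrary isotropy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
{\bf Summary} \ Let $K$ be any closed subgroup of a Lie group $G$. We show that the $G$-invariant inhomogeneous Markov processes in $G/K$, with fixed jumps allowed, correspond one to one to the $K$-invariant triples of a drift, a matrix function and a measure function. This removes the compactness of $K$ from the representation theorem of Liao and from the generator formula of Hunt, and no other hypothesis takes its place.
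\end{quote}

\section{Introduction}

A process in $\R^d$ with independent increments and rcll paths (right continuous with left limits) is described by a drift, a covariance matrix function and a jump intensity measure. This remains so when it has fixed jumps, that is, times $u$ with $P(x_u\neq x_{u-})>0$; see \cite[Chapter II]{js}. On a Lie group, such a description was given by Hunt \cite{hunt} for stationary increments, by Stroock and Varadhan \cite{sv} for continuous paths, by Feinsilver \cite{fein} for stochastically continuous processes, and by Liao \cite{liao} in general.

On a homogeneous space $X=G/K$, the corresponding objects are the rcll Markov processes with a $G$-invariant transition function $P_{s,t}$. They are called inhomogeneous \levy processes, or \levy processes if $P_{s,t}$ depends only on $t-s$. When $K$ is compact, their representation is due to Hunt \cite{hunt} in the time homogeneous case, and to Liao \cite{liao09}, \cite[Theorem 30]{liao} in general. The book \cite{book} and the survey \cite{al} also give these results for compact $K$. Diffusions in reductive spaces have recently been studied in \cite{cl}. We know of no representation theorem for a general $K$, even for \levy processes.

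Compactness enters the known proofs in an essential way. It provides an invariant metric on $X$, an $\Ad(K)$-invariant complement of the Lie algebra of $K$, and equivariant truncation functions. None of these need exist on a quotient by a lattice, or on a torus with a group of affine maps. Without them, it is not clear that an invariant \levy measure can be compensated in an invariant way, and so it is not clear that the formula to be proved makes sense.

The purpose of this paper is to prove the representation for every closed subgroup $K$. The drift takes values in $N/K$, where $N$ is the normalizer of $K$, and the covariance and the jump measure are arbitrary $K$-invariant ones. We also prove that every solution of the associated martingale problem is an inhomogeneous \levy process, and that each such process is the projection of one in $G$.

There are three new steps. First, we replace equivariant coordinates by coordinates that are sums of functions $f\circ k-f$, $k\in K$. Second, we show that invariant compensation is always possible. The obstruction is a class in $H^1(K,T_oX)$, and it vanishes because certain random walks on $X$ are recurrent. Third, we obtain the basic variance estimate directly from a martingale, in place of the tightness argument of \cite{fein,liao}.

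The discrete approximation, the centering by products of means and the estimates (A) and (B) are modelled on \cite{fein,liao}. We use the existence theorem of \cite{liao} on the group $G$. We also borrow the forward and backward martingales of Lyons and Zheng \cite{lz}, the link between recurrence and flows of finite energy \cite{lyons}, the intrinsic sub-Laplacian \cite{abgr}, and Lindeberg's replacement method.

The results are stated in \S2, and the invariance of the compensation is proved in \S3. The martingale problem is introduced in \S4. The triple is constructed in \S5 and shown to be unique in \S6. The uniqueness and the existence of the process are proved in \S7. Lie groups are second countable but need not be connected, and $C$ denotes a constant that may change from line to line.

\section{Inhomogeneous \levy processes in homogeneous spaces}

Let $K$ be a closed subgroup of $G$, and let $\fk\subset\g$ be their Lie algebras. Put $X=G/K$, $o=eK$, $d=\dim X$ and $V=T_oX=\g/\fk$, and let $\pi:G\to X$ be the projection. Fix a Borel map $S:X\to G$ with $\pi\circ S={\rm id}$ that takes compact sets to relatively compact sets, is smooth near $o$, and has $S(o)=e$.

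The $G$-invariant Markov kernels on $X$ are the operators $P_\mu f(x)=\int f(S(x)y)\mu(dy)$, where $\mu$ is a $K$-invariant probability measure. They do not depend on $S$. Thus a rcll process $x_t$ with natural filtration $\F_t$ is an inhomogeneous \levy process if and only if, for $s<t$, the increment $S(x_s)^{-1}x_t$ is independent of $\F_s$ and has a $K$-invariant distribution $\mu_{s,t}$. In that case $P_{s,t}=P_{\mu_{s,t}}$.

Let $N$ be the normalizer of $K$. Then $H=N/K$ is a Lie group with identity $o$, and a closed submanifold of $X$ whose points are fixed by $K$. It acts on $X$ on the right by $(gK)(aK)=gaK$, and this action commutes with $G$. The Lie algebra of $H$ is the space $V^K$ of $K$-fixed vectors in $V$. Indeed, such a vector extends to a $G$-invariant vector field, whose flow commutes with $G$ and so moves $o$ through points with stabilizer $K$. Let $\xi_1,\ldots,\xi_r$ be a basis of $V^K$.

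Let $\cC$ be the linear span of the functions $f\circ k-f$, for $f\in C_c^\infty(X)$ and $k\in K$. These functions vanish on $H$, and their differentials at $o$ form the annihilator of $V^K$. We can therefore choose $\phi=(\phi_1,\ldots,\phi_d)$, with $\phi_j\in C_c^\infty(X)$, which is a chart near $o$ and satisfies
\begin{equation}\label{adapted}
\phi_{r+1},\ldots,\phi_d\in\cC,\qquad
\phi\Big(\exp\sum_{j\le r}t_j\xi_j\Big)=(t_1,\ldots,t_r,0,\ldots,0)\ \mbox{ for small }t.
\end{equation}
Such coordinates will be called adapted, and we fix them from now on. Let $\partial_j$ be the partial derivatives in this chart. Fix also a smooth function $\rho$ with $0\le\rho\le1$ that is positive off $o$, equals $|\phi|^2$ near $o$, and equals $1$ outside a compact set. A $K$-invariant probability measure $\mu$ has $\mu(\phi_j)=0$ for $j>r$. Its mean is defined by
\[h(\mu)=\exp\sum_{j\le r}\mu(\phi_j)\xi_j\in H.\]

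A \levy functional is a functional on bounded smooth functions of the form
\begin{equation}\label{ell}
\ell f=\sum_j\beta_j\partial_jf(o)+\frac12\sum_{j,k}a_{jk}\partial_j\partial_kf(o)
+\int\Big[f(y)-f(o)-\sum_j\phi_j(y)\partial_jf(o)\Big]\lambda(dy).
\end{equation}
Here $a$ is symmetric and nonnegative definite, and $\lambda$ is a measure on $X\setminus\{o\}$ with $\lambda(\rho)<\infty$. The coefficients $(\beta,a,\lambda)$ are determined by $\ell$, and $\beta_j=\ell\phi_j$. We call $\ell$ $K$-invariant if $\ell(f\circ k)=\ell f$ for all $k\in K$. We call $a$ $K$-invariant if the tensor $\sum a_{jk}\partial_j\otimes\partial_k\in V\otimes V$ is fixed by $K$.

\begin{theo}\label{thinv}
The functional (\ref{ell}) is $K$-invariant if and only if $a$ and $\lambda$ are $K$-invariant and $\beta_j=0$ for $j>r$.
\end{theo}

For a measure $\eta$ on $(0,\infty)\times(X\setminus\{o\})$, write $\eta(t,\cdot)=\eta((0,t]\times\cdot)$. A time $u$ is an atom of $\eta$ if $\eta(\{u\}\times X)>0$. Let $\eta^c$ be the restriction of $\eta$ to the times that are not atoms, and put
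\[\nu_u=\eta(\{u\}\times\cdot)+[1-\eta(\{u\}\times X)]\delta_o,\qquad h_u=h(\nu_u).\]
As in \cite{liao}, $(b,A,\eta)$ is called an extended \levy triple on $X$ if the following hold.
\begin{itemize}
\item[(a)] $A(t)$ is a continuous function whose values are $K$-invariant symmetric matrices, with $A(0)=0$ and nonnegative definite increments.
\item[(b)] For each $t$, the measure $\eta(t,\cdot)$ is $K$-invariant and is finite outside every neighborhood of $o$. Moreover, $\eta(\{t\}\times X)\le1$, $\eta^c(t,\rho)<\infty$ and $\sum_{u\le t}\nu_u(|\phi-\phi(h_u)|^2)<\infty$.
\item[(c)] $b_t$ is a rcll path in $H$ with $b_0=o$ and $b_{u-}^{-1}b_u=h_u$ for all $u>0$.
\end{itemize}
Given a rcll process $x_t$ and $f\in C_c^\infty(X)$, put $z_t=x_tb_t^{-1}$ and $F_t(y)=f(S(x_t)yb_t^{-1})$. We say that $x_t$ is represented by $(b,A,\eta)$ if, for every such $f$,
\begin{align}
M_tf={}&f(z_t)-\frac12\int_0^t\sum_{j,k}\partial_j\partial_kF_s(o)\,dA_{jk}(s)\nonumber\\
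&-\int_0^t\!\!\int_X\Big[F_s(y)-F_s(o)-\sum_j\phi_j(y)\partial_jF_s(o)\Big]\eta^c(ds,dy)\nonumber\\
&-\sum_{u\le t}\int_X[F_{u-}(yh_u^{-1})-F_{u-}(o)]\nu_u(dy)\label{mart}
\end{align}
is a martingale under $\F_t$. Here $F_{u-}(y)=f(S(x_{u-})yb_{u-}^{-1})$. By Theorem~\ref{thinv}, this expression does not depend on $S$; see \S4.

\begin{theo}\label{thmain}
Let $K$ be any closed subgroup of a Lie group $G$, and let $X=G/K$.

{\rm(i)} An inhomogeneous \levy process $x_t$ in $X$ with $x_0=o$ is represented by exactly one extended \levy triple $(b,A,\eta)$. For Borel sets $B\subset X\setminus\{o\}$,
\begin{equation}\label{intensity}
\eta(t,B)=E\,\#\{u\le t:\ S(x_{u-})^{-1}x_u\in B\}.
\end{equation}
In particular, $x_t$ is stochastically continuous if and only if $\eta$ has no atoms.

{\rm(ii)} Every extended \levy triple represents some rcll process $x_t$ with $x_0=o$. This process is unique in distribution among all rcll processes starting at $o$, and it is an inhomogeneous \levy process.
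\end{theo}

When $K$ is compact, the equivariant coordinates of \cite{liao} are adapted, provided that the basis is compatible with a splitting of $V$ into $V^K$ and an invariant complement. Then (\ref{mart}) is the martingale of \cite[Theorem 30]{liao}.

\begin{coro}\label{cohunt}
The distributions of \levy processes in $X$ starting at $o$ correspond one to one to the triples $(\beta,a,\lambda)$ with $\beta\in V^K$ and with $a$ and $\lambda$ $K$-invariant. The correspondence is that $f(x_t)-\int_0^t\ell(f\circ S(x_s))\,ds$ is a martingale for all $f\in C_c^\infty(X)$, with $\ell$ given by (\ref{ell}).
\end{coro}

\begin{coro}\label{colift}
Every inhomogeneous \levy process in $X$ starting at $o$ has the distribution of $g_to$, for some inhomogeneous \levy process $g_t$ in $G$ with $g_0=e$.
\end{coro}

\noindent{\bf Example 1} \ Let $K$ be generated by a hyperbolic automorphism $k$ of the torus $X=\mathbb T^2$, and let $G=K\ltimes\mathbb T^2$. If $p\ne o$ is a homoclinic point, then $k^jp\to o$ exponentially as $j\to\pm\infty$. So $\lambda=\sum_j\delta_{k^jp}$ is an infinite invariant \levy measure. Here $V^K=0$, and the only invariant functional with coefficients $a=0$ and $\lambda$ is $\sum_j[f(k^jp)-f(o)]$. For a general truncation function $\phi$ we have $\lambda(\phi)\neq0$, and (\ref{ell}) with $\beta=0$ is not invariant. So the coordinates cannot be chosen arbitrarily.
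\medskip

\noindent{\bf Example 2} \ For compact $K$, the process $g_t$ in Corollary~\ref{colift} can be taken invariant under conjugation by $K$ \cite[Theorem 33]{liao}. This fails in general. Take $G=SL(2,\R)$ and $K=SL(2,\mathbb Z)$, and let $x_t$ jump at Poisson times to independent points chosen from the invariant probability measure on $X$. For unipotent $k\in K$, the matrix $k^ngk^{-n}$ is a polynomial in $n$. By Poincar\'e recurrence, a probability measure on $G$ invariant under conjugation by $K$ is therefore carried by $\{\pm I\}$, and it projects to $\delta_o$.

\section{Invariant \levy functionals}

We prove Theorem~\ref{thinv}. The functional $f\mapsto\ell(f\circ k)$ has second and third coefficients $ka$ and $k\lambda$. Together with (\ref{adapted}), this gives the necessity.

For the sufficiency we may assume $\beta=0$, because $\partial_1,\ldots,\partial_r$ span $V^K$. By a cutoff argument, it is enough to show that $\ell$ vanishes on $\cC$. From any $F\in\cC$ we can subtract a combination of $\phi_{r+1},\ldots,\phi_d$ so that $dF(o)=0$. This changes neither $\ell F$ nor the membership in $\cC$. For such $F$,
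\[\ell F=\frac12\sum_{j,k}a_{jk}\partial_j\partial_kF(o)+\lambda(F).\]
Lemmas \ref{legauss} and \ref{lejump} below show that both terms are zero.

\begin{lemm}\label{legauss}
If $a$ is $K$-invariant, $F\in\cC$ and $dF(o)=0$, then $\sum a_{jk}\partial_j\partial_kF(o)=0$.
\end{lemm}

\begin{pf}
Let $E_0=\fk$, let $E_1\subset\g$ be the preimage of the range of $a$, and let $E_{j+1}=E_j+[E_1,E_j]$. These spaces are $\Ad(K)$-invariant, so $[\fk,E_j]\subset E_j$. Their union $\g_1$ is a subalgebra. The tensor $a$ defines a $K$-invariant inner product on $E_1/E_0$, and the bracket induces equivariant surjections
\[(E_1/E_0)\otimes(E_j/E_{j-1})\to E_{j+1}/E_j.\]
Hence $K$ acts on each $E_{j+1}/E_j$ by a bounded group, and it acts on $\g_1/\fk$ with determinant $\pm1$.

Let $G_1$ be the connected Lie subgroup with Lie algebra $\g_1$. The group $KG_1$ acts transitively, with stabilizer $K$, on the immersed submanifold $Y=G_1o$, and $T_oY=\g_1/\fk$. So $Y$ has an invariant smooth positive density, and an invariant tensor field extending $a$. The operator $Df={\rm div}(a\,df)$ on $Y$ commutes with $K$, which gives $DF(o)=0$. Because $dF(o)=0$, this is the assertion.
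\end{pf}

Now fix $k_1,\ldots,k_m\in K$. Let $\theta,\theta_1,\theta_2,\ldots$ be independent and uniform on the list $k_1^{\pm1},\ldots,k_m^{\pm1}$, and let $\Theta_n=\theta_n\cdots\theta_1$.

\begin{lemm}\label{lelinear}
In any finite dimensional real representation of $K$, we have $P(\Theta_nv\to0)=0$ for all $v\ne0$.
\end{lemm}

\begin{pf}
Let $p(v)=P(\Theta_nv\to0)$, and suppose that $p(v)>0$ for some $v\ne0$. By L\'evy's $0$--$1$ law, the sets $B_\varepsilon=\{v\ne0:p(v)>1-\varepsilon\}$ are all nonempty. Their spans decrease as $\varepsilon\downarrow0$, so they equal a fixed subspace $W_0\ne0$ for small $\varepsilon$. Since $p(v)=Ep(\theta v)$, we have $k_i^{\pm1}B_\varepsilon\subset B_{2m\varepsilon}$. Thus $W_0$ is invariant under the $k_i$.

Choose a basis of $W_0$ in $B_\varepsilon$ with $\varepsilon<1/\dim W_0$. We see that $\Theta_n|_{W_0}\to0$ with positive probability. But $\log|\det\Theta_n|_{W_0}|$ is a symmetric random walk on $\R$, and almost surely it does not tend to $-\infty$.
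\end{pf}

\begin{lemm}\label{lerec}
Let $\lambda$ be a $K$-invariant measure on $X\setminus\{o\}$ with $\lambda(\rho)<\infty$, and let $y_n=\Theta_ny$. Then for $\lambda$-almost all $y$, we have $\sum_n\rho(y_n)=\infty$ almost surely.
\end{lemm}

\begin{pf}
Let $W=\bigwedge^{\dim\fk}\g$ carry a Euclidean norm, and let $v_0\in W$ be a unit vector spanning $\bigwedge^{\dim\fk}\fk$. Then $kv_0=\alpha(k)v_0$ for a character $\alpha$ of $K$. For $y=go$, the vector $v(y)=gv_0/|gv_0|$ is defined up to sign. Put
\[c(k,y)=\log\frac{|kv(y)|}{|\alpha(k)|},\qquad C_n=c(\Theta_n,y)=\sum_{j=1}^nc(\theta_j,y_{j-1}).\]
For fixed $k$, the function $c(k,\cdot)$ is smooth and bounded and vanishes at $o$, so $c(k,\cdot)^2\le C\rho$. Also $c(k^{-1},ky)=-c(k,y)$.

{\it Step 1. For $\lambda$-almost all $y$, the sequence $C_n$ is almost surely bounded on the event $\sum_n\rho(y_n)<\infty$.}

Let $q=\rho+\varepsilon$ with $\varepsilon>0$. Start the walk from the measure $q\lambda$, and at each time $n\ge0$ stop it with probability $q(y_n)/(1+q(y_n))$. Let $\zeta$ be the time when it stops. Let $\mathbf P$ be the resulting $\sigma$-finite measure on finite paths, with integral $\mathbf E$. On $\{\zeta=n\}$, the measure $\mathbf P$ has density
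\[q(y_0)q(y_n)\prod_{j=0}^n(1+q(y_j))^{-1}\]
with respect to $\lambda(dy_0)$ times the distribution of $(\theta_1,\ldots,\theta_n)$. Since $\lambda$ is invariant and $\theta$ is symmetric, $\mathbf P$ is invariant under time reversal. Reversing the first $n$ steps also gives, for $f\ge0$,
\[\mathbf E\sum_{n<\zeta}f(y_n)=\int f(y)\,E\sum_{n\ge0}q(y_n)\prod_{j=0}^n(1+q(y_j))^{-1}\lambda(dy)=\lambda(f).\]

Let $\bar c(y)=Ec(\theta,y)$. Given $y_0$, the sequence $M_n=C_n-\sum_{j<n}\bar c(y_j)$ is a martingale. By Doob's inequality and the last formula,
\[\mathbf E\max_{n\le\zeta}M_n^2\le4\int Ec(\theta,y)^2\lambda(dy)\le C\lambda(\rho).\]
The same bound holds for the sequence $\hat M_n$ formed from the reversed path. For $n\le\zeta$,
\[2C_n=M_n-(\hat M_\zeta-\hat M_{\zeta-n})+\bar c(y_0)-\bar c(y_n).\]
Since $\bar c$ is bounded, $\mathbf P(\max_{n\le\zeta}|C_n|>R)\le CR^{-2}$ for large $R$, uniformly in $\varepsilon$. It follows that for every $n_0$,
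\[\int\rho(y)\,E\Big[\prod_{j<n_0}(1+q(y_j))^{-1};\ \max_{n\le n_0}|C_n|>R\Big]\lambda(dy)\le CR^{-2}.\]
Let $\varepsilon\to0$, then $n_0\to\infty$, then $R\to\infty$. We find that $\prod_{j\ge0}(1+\rho(y_j))^{-1}=0$ almost surely on the event that $C_n$ is unbounded. This proves Step 1.

{\it Step 2. For $y\ne o$, the event that $y_n\to o$ and $C_n$ is bounded has probability zero.}

On this event, $|\alpha(\Theta_n)|^{-1}\Theta_nv(y)=\pm e^{C_n}v(y_n)$ tends to $0$ modulo $\R v_0$. Lemma~\ref{lelinear}, applied to $W/\R v_0$ twisted by $|\alpha|^{-1}$, shows that the event is null unless $v(y)=\pm v_0$.

In the remaining case, $y$ lies in the closed $K$-invariant submanifold $N_0/K$, where $N_0=\{g:\Ad(g)\fk=\fk\}$. The identity component $K^0$ of $K$ is normal in $N_0$. The exponential map of $N_0/K^0$ induces a $K$-equivariant map from the Lie algebra of $N_0/K^0$ to $N_0/K$, which is a diffeomorphism near $0$. So near $o$ in $N_0/K$, the maps $k_i^{\pm1}$ are linear in this chart. If $y_n\to o$, then for some $n_0$ the nonzero vector $v$ representing $y_{n_0}$ satisfies $\theta_n\cdots\theta_{n_0+1}v\to0$. By Lemma~\ref{lelinear} and the Markov property, this has probability zero.

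Since $\sum_n\rho(y_n)<\infty$ implies $y_n\to o$, the two steps prove the lemma.
\end{pf}

\begin{lemm}\label{lejump}
If $\lambda$ is as in Lemma~\ref{lerec}, $F\in\cC$ and $dF(o)=0$, then $\lambda(F)=0$.
\end{lemm}

\begin{pf}
Write $F=\sum_{i\le m}(f_i\circ k_i-f_i)$, and subtract constants so that $f_i(o)=0$. Then $f_i\in L^2(\lambda)$ and $F\in L^1(\lambda)$. Let $\Pi f(y)=Ef(\theta y)$, which is a symmetric contraction on $L^2(\lambda)$. Define $\chi_\varepsilon=(I-\Pi+\rho+\varepsilon)^{-1}\rho\in L^2(\lambda)$. By the Neumann series and Lemma~\ref{lerec}, as $\varepsilon\downarrow0$,
\[\chi_\varepsilon(y)=E\sum_{n\ge0}\rho(y_n)\prod_{j=0}^n(1+\rho(y_j)+\varepsilon)^{-1}\ \uparrow\ 1-E\prod_{j\ge0}(1+\rho(y_j))^{-1}=1\]
for $\lambda$-almost all $y$. Therefore,
\[\frac12\int E[\chi_\varepsilon(\theta y)-\chi_\varepsilon(y)]^2\lambda(dy)=\lambda(\chi_\varepsilon(I-\Pi)\chi_\varepsilon)\le\lambda(\rho\chi_\varepsilon(1-\chi_\varepsilon))\to0.\]
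By the invariance of $\lambda$, we have $\lambda(F\chi_\varepsilon)=\sum_i\lambda(f_i(\chi_\varepsilon\circ k_i^{-1}-\chi_\varepsilon))$. The right side tends to $0$ by the Cauchy--Schwarz inequality, and the left side tends to $\lambda(F)$.
\end{pf}

\section{The martingale problem}

Let $\xi^*f(x)=\frac d{dt}f(e^{t\xi}x)|_{t=0}$, where $\xi$ runs through a fixed basis of $\g$. These vector fields span every tangent space of $X$. Let $\cE$ be the space of smooth functions that are bounded together with all their iterated $\xi^*$-derivatives. Let $\|f\|$ be the sum of the sup norms of those of order at most $2$, including $f$ itself. For functionals we use the dual norm. We will need the following facts.

\begin{itemize}
\item[(N1)] The operators $P_\mu$ and $f\mapsto f(\cdot\,h)$, $h\in H$, commute with the $\xi^*$. So they preserve $\cE$, with $\|P_\mu f\|\le\|f\|$ and $\|f(\cdot\,h)\|=\|f\|$. For $g$ in a compact set, $\|f\circ g\|\le C\|f\|$. For $f\in C_c^\infty(X)$, the map $(g,h)\mapsto f(g\cdot h)$ is locally Lipschitz into $\cE$.
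\item[(N2)] The norm of (\ref{ell}) is comparable to $|\beta|+{\rm tr}\,a+\lambda(\rho)$, as one sees by testing on $\phi_j$ and $\rho$. As in the usual proof of the L\'evy--Khinchin formula, a bounded sequence of \levy functionals whose measures $\lambda$ are tight at infinity has a subsequence that converges pointwise to a \levy functional.
\end{itemize}

Fix a neighborhood $O$ of $o$ such that $\phi$ is a chart near $\overline O$ and $\phi(O)$ is a small ball centered at $0$. Let $\mu$ be $K$-invariant with $|\mu(\phi)|$ small. By (\ref{adapted}), $\phi(h(\mu))=\mu(\phi)$. In the Taylor expansion at $h(\mu)$, the linear term therefore has integral zero, and
\begin{equation}\label{taylor}
\|\mu-\delta_{h(\mu)}\|\le C[\mu(|\phi-\mu(\phi)|^2)+\mu(O^c)].
\end{equation}
Under (c), each neighborhood of $o$ contains $h_u$ for all but finitely many $u\le t$. Hence, given (c), the condition
\begin{equation}\label{sum}
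\sum_{u\le t}\|\nu_u-\delta_{h_u}\|<\infty
\end{equation}
is equivalent to the finiteness of $\sum_{u\le t}\nu_u(|\phi-\phi(h_u)|^2)$ and of $\sum_{u\le t}\nu_u(U^c)$ for all neighborhoods $U$ of $o$.

A generating function on $X$ is a family $L_t$, $t\ge0$, with $L_0=0$ and the following properties. Its increments are $K$-invariant \levy functionals. They satisfy $\|L_t-L_s\|\le w(t)-w(s)$ for a right continuous nondecreasing function $w$. Each jump $L_u-L_{u-}$ has the form $\nu-\delta_o$ for a probability measure $\nu$.

Disintegrating the coefficients, we can write $dL_u=\ell_u\,dw(u)$, where the $\ell_u$ are $K$-invariant \levy functionals of bounded norm. In particular, $\ell_u(f\circ g)$ depends only on $go$. Let $\lambda_u$ be the measure of $\ell_u$, and put $\eta_L(du,dy)=\lambda_u(dy)dw(u)$.

A rcll process $z_t$, $t\ge s$, with $z_s=x$ is called a solution for $L$ from $(s,x)$ if
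\begin{equation}\label{mp}
f(z_t)-\int_{(s,t]}dL_u(f\circ S(z_{u-}))
\end{equation}
is a local martingale for all $f\in C_c^\infty(X)$. Filtrations are made right continuous when exit times are used. By a cutoff argument, (\ref{mp}) stopped on leaving a compact set is a martingale for every bounded smooth $f$. If $z$ is a solution, then so is $gz$ for $g\in G$. By the usual conditioning argument \cite[Chapter 4]{ek}, the conditional distribution of the future of $z$ given its past up to time $t$ is almost surely that of a solution from $(t,z_t)$.

For $f\in C_c^\infty(X)$, (\ref{mp}) is in fact a martingale. To see this, take $\chi\in C_c^\infty(X)$ with $\chi\ge|f|$. Considering separately the points $x$ near the support of $\chi$ and the others, we get
\[|\ell_u(f\circ S(x))|\le\ell_u(\chi\circ S(x))+C\quad\mbox{for all }x.\]
By (\ref{mp}) for $\chi$ and localization, the integral of the right side along $z$ has finite expectation. So the integral in (\ref{mp}) has integrable variation.

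Now let $(b,A,\eta)$ be an extended \levy triple. Let $\Lambda_t$ be the functional with coefficients $(0,A(t),\eta^c(t,\cdot))$. Write $\mu h$ for the image of $\mu$ under $y\mapsto yh$, and put
\begin{equation}\label{gamma}
\Gamma_t=\Lambda_t+\sum_{u\le t}(\nu_uh_u^{-1}-\delta_o),\qquad
L_tf=\int_{(0,t]}d\Gamma_u\big(f(S(b_{u-})\cdot b_{u-}^{-1})\big).
\end{equation}
By Theorem~\ref{thinv} and (\ref{sum}), $\Gamma$ is a generating function. So is $L$, because $y\mapsto S(b)yb^{-1}$ is a diffeomorphism that fixes $o$, and $S(b)$ normalizes $K$. We have
\[M_tf=f(z_t)-\int_{(0,t]}d\Gamma_u(F_{u-}),\]
which does not depend on $S$. As $S(z)S(b)$ projects to $zb$, this is (\ref{mp}). Thus {\it $x_t$ is represented by $(b,A,\eta)$ if and only if $x_tb_t^{-1}$ is a solution for $L$.}

Call a family $\cU$ of smooth functions bounded if it is uniformly bounded, and its derivatives of each order are uniformly bounded on compact sets. For $s<t$, define
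\[e(s,t)=\sup|Ef(z_t)-f(o)-(L_t-L_s)f|,\]
where the supremum is over $f\in\cU$ and over all solutions $z$ from $(s,o)$.

\begin{lemm}\label{lecons}
Let $\cU$ be bounded. Along any sequence of partitions $\{t_i\}$ of a bounded interval with $\max_i[w(t_i-)-w(t_{i-1})]\to0$, we have $\sum_ie(t_{i-1},t_i)\to0$.
\end{lemm}

\begin{pf}
Put $m=w(t)-w(s)$ and $m'=w(t-)-w(s)$. Let $B\subset Q$ be compact neighborhoods of $o$. Below, $C$ depends only on $\cU$ and $L$, while $C'$ may also depend on $B$ and $Q$. Let $\tau$ be the exit time of $z$ from $B$. Applying (\ref{mp}) to $\rho$ gives $P(\tau<t)\le C'm'$.

For $x\in B$ and $f\in\cU$, we have $|\ell_u(f\circ S(x)-f)|\le\kappa+C\lambda_u(Q^c)$, where $\kappa\to0$ as $B$ shrinks to $o$ with $Q$ fixed. Therefore,
\[|Ef(z_{t\wedge\tau})-f(o)-(L_t-L_s)f|\le\kappa m+C\eta_L((s,t]\times Q^c)+C'mm'.\]

Let $Q_1$ be a compact neighborhood of the closure of $S(B)Q$. Apply (\ref{mp}) to a function with values in $[0,1]$ that vanishes on $S(B)Q$ and equals $1$ off $Q_1$. This gives
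\[P(\tau\le t,\ z_\tau\notin Q_1)\le\eta_L((s,t]\times Q^c).\]
On the event $\{\tau<t,\ z_\tau\in Q_1\}$, stop again at the exit time from a compact neighborhood of $Q_1$. By (\ref{mp}), this exit occurs by time $t$ with conditional probability at most $C'm$. Hence the conditional expectation of $f(z_t)-f(z_\tau)$, given the past at $\tau$, is at most $C'm$ in absolute value. Altogether,
\[e(s,t)\le\kappa m+C\eta_L((s,t]\times Q^c)+C'mm'.\]
Sum over the partition and take the limit. Then let $B$ shrink to $o$, and finally let $Q\uparrow X$.
\end{pf}

\section{Construction of the triple}

Let $x_t$ be an inhomogeneous \levy process with $x_0=o$. Let $|h|$ be the distance from $o$ to $h$ in a left invariant Riemannian metric on the identity component of $H$. For times $t_0<\cdots<t_k$, write $\mu_i=\mu_{t_{i-1},t_i}$ and $\hat h_i=h(\mu_i)$. The increments $S(x_{t_{i-1}})^{-1}x_{t_i}$ are independent. So for every Borel set $B$,
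\begin{equation}\label{log}
\sum_i\mu_i(B^c)\le-\log P(\mbox{all these increments lie in }B).
\end{equation}
The path on $[0,T]$ stays in a compact set with probability close to $1$. Hence the measures $\sum_i\mu_i$, over all partitions of $[0,T]$, are tight at infinity.

For $u>0$, choose a section $S'$ that is continuous at almost every point for the distribution of $x_{u-}$. As $s\uparrow u$ and $t\downarrow u$, with $s<u\le t$, we have $S'(x_s)^{-1}x_t\to S'(x_{u-})^{-1}x_u$ almost surely. So $\mu_{s,t}$ converges weakly to a $K$-invariant probability measure $\nu_u$, and the limiting variable is independent of $\F_{u-}$. It follows that $S(x_{u-})^{-1}x_u$ also has distribution $\nu_u$. Put $h_u=h(\nu_u)$.

\begin{lemm}\label{leAB}
For $T,\varepsilon>0$ there is a finite set $J\subset[0,T]$ with the following property. If $t_0<\cdots<t_k$ lie in $[0,T]$ and $(t_0,t_k]\cap J=\emptyset$, then
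\[{\rm(A)}\quad\mu_{t_0,t_k}(\rho)\le\varepsilon\ \mbox{ and }\ \sum_{i=1}^k\|\mu_i-\delta_{\hat h_i}\|\le\varepsilon;\qquad\qquad{\rm(B)}\quad|\hat h_1\cdots\hat h_k|\le\varepsilon.\]
\end{lemm}

\begin{pf}
By compactness, it suffices to fix $u$ and to consider times in $I=[u,u+\delta)$ or $I=[u-\delta,u)$. We show that the three quantities are $o(1)$ as $\delta\to0$, uniformly over such times.

The process $x'_t=S(x_{t_0})^{-1}x_t$ starts at $o$ at time $t_0$ and has the same transition function as $x_t$. The paths of $x_t$ have one-sided limits at $u$, and $S$ is locally bounded. So $x'_t$ stays in any given neighborhood of $o$ during $[t_0,t_k]$ with probability $1-o(1)$. In particular, $\mu_{s,t}\to\delta_o$ uniformly for $s<t$ in $I$. By (\ref{log}) applied to $x'$, we also get $\sum_i\mu_i(O^c)=o(1)$.

Let $U_i=P_{t_i,t_k}\phi$, a map from $X$ to $\R^d$. Because $\xi^*U_i=P_{t_i,t_k}\xi^*\phi$, the maps $U_i$ converge to $\phi$ in $C^1$ on compact sets, uniformly in $i$. Hence there is a neighborhood $B$ of $o$ such that, for small $\delta$,
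\[|U_i(S(x)y)-U_i(S(x)y')|\ge\tfrac12|\phi(y)-\phi(y')|,\qquad x\in B,\ \ y,y'\in O.\]
The sequence $U_i(x'_{t_i})$ is a martingale that ends at $\phi(x'_{t_k})$. Given the past, its $i$th increment has the variance of $U_i(S(x'_{t_{i-1}})y)$ under $\mu_i(dy)$. Summing these variances, we obtain
\[\frac18\sum_iP(x'_{t_{i-1}}\in B)\int_O\!\int_O|\phi(y)-\phi(y')|^2\mu_i(dy)\mu_i(dy')\le\mu_{t_0,t_k}(|\phi|^2)=o(1).\]
With $\sum_i\mu_i(O^c)=o(1)$, this gives $\sum_i\mu_i(|\phi-\mu_i(\phi)|^2)=o(1)$. Now (A) follows from (\ref{taylor}).

For (B), let $c_0=o$ and $c_i=\hat h_1\cdots\hat h_i$. For $j\le k$, we have the telescoping identity
\[\mu_{t_0,t_j}(\rho)-\rho(c_j)=\sum_{i=1}^j(\mu_i-\delta_{\hat h_i})\big((P_{t_i,t_j}\rho)\circ S(c_{i-1})\big).\]
Suppose $|c_i|\le1$ for all $i<j$. By (N1) and (A), $\rho(c_j)=o(1)$, with a bound that does not depend on $j$. Since $H$ is a closed submanifold of $X$, this gives $|c_j|=o(1)$, and in particular $|c_j|\le1$ for small $\delta$. Induction on $j$ proves (B).
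\end{pf}

The lemma remains true when $J$ is enlarged, so we take $0,T\in J$. Let $D$ be a countable dense subset of $[0,\infty)$ that contains such a set $J$ for all integers $T$ and $1/\varepsilon$. By (A), $\nu_u=\delta_o$ for $u\notin D$. Let $\Delta_n=\{t_i\}$ be increasing partitions of $[0,\infty)$ with union $D$. Define
\[b^n_t=\hat h_1\cdots\hat h_i\quad(t_i\le t<t_{i+1}),\qquad\Gamma^n_t=\sum_{t_i\le t}(\mu_i\hat h_i^{-1}-\delta_o).\]

By (N1), $\|\mu_i\hat h_i^{-1}-\delta_o\|=\|\mu_i-\delta_{\hat h_i}\|\le2$, and all means lie in a fixed compact subset of $H$. Once $J\subset\Delta_n$, Lemma~\ref{leAB} shows that $b^n$ and $\Gamma^n$ vary by at most $\varepsilon$ on each interval $[s,t)$ between consecutive points of $J$. So on $[0,T]$, the paths $b^n$ are bounded and the functions $\Gamma^n$ have bounded variation, uniformly in $n$.

By (N2), (\ref{log}) and a diagonal argument, we may pass to a subsequence along which $b^n_t$ and $\Gamma^n_tf$ converge for $t\in D$ and $f\in\cE$. By the same oscillation bounds, they converge uniformly on bounded intervals. Call the limits $b_t$ and $\Gamma_tf$. Then $b$ is rcll. The function $\Gamma$ is right continuous and of finite variation in norm, and its increments are $K$-invariant \levy functionals. Because $\mu_i\to\nu_u$ for the interval ending at $u\in D$, the uniform convergence gives
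\[b_{u-}^{-1}b_u=h_u,\qquad\Gamma_u-\Gamma_{u-}=\nu_uh_u^{-1}-\delta_o.\]
For $u\notin D$ these identities hold trivially. In particular, (c) and (\ref{sum}) hold.

Subtracting the jumps from $\Gamma_t$ leaves a $K$-invariant \levy functional $\Lambda_t$. Its coefficients $(\beta(t),A(t),\eta^c(t,\cdot))$ are continuous in $t$, and the last two are nondecreasing. We claim that $\beta(t)=0$. Let $J$ be as in Lemma~\ref{leAB} with $\varepsilon$ small, and suppose $t_i\notin J$. Then $\mu_i(\phi_j)=\phi_j(\hat h_i)$, which says that $\mu_i\hat h_i^{-1}-\delta_o$ vanishes on $\phi_j(\cdot\,\hat h_i)$. By (N1) and (B),
\[|(\mu_i\hat h_i^{-1}-\delta_o)\phi_j|\le C\varepsilon\|\mu_i-\delta_{\hat h_i}\|.\]
Summing and taking the limit, we see that $\Gamma_t\phi_j$ differs by at most $C\varepsilon$ from the sum of its jumps at the points of $J\cap(0,t]$. Let $\varepsilon\to0$ and $J\uparrow D\cap[0,T]$. This gives $\beta_j(t)=\Lambda_t\phi_j=0$.

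Let $\eta$ be $\eta^c$ plus the measures $\nu_u|_{X\setminus\{o\}}$ placed at the times $u$. Then $(b,A,\eta)$ is an extended \levy triple, and $\Gamma$ is given by (\ref{gamma}).

\begin{lemm}\label{lerep}
The triple $(b,A,\eta)$ represents $x_t$, and (\ref{intensity}) holds.
\end{lemm}

\begin{pf}
For $f\in C_c^\infty(X)$, the Markov property shows that
\[M^n_t=f(x_t(b^n_t)^{-1})-\sum_{t_i\le t}(\mu_i\hat h_i^{-1}-\delta_o)\big(f(S(x_{t_{i-1}})\cdot(b^n_{t_{i-1}})^{-1})\big),\qquad t\in\Delta_n,\]
is a martingale. We show that $M^n_t-M_tf\to0$ along each path, uniformly for $t\in\Delta_n\cap[0,T]$.

By $K$-invariance, we may replace $S(x_u)$ by any rcll lift $\gamma_u\in G$ of the path. By (N1), $u\mapsto f(\gamma_u\cdot b_u^{-1})$ is a rcll function with values in $\cE$, and replacing $b$ by $b^n$ changes it by $o(1)$ uniformly. It is a uniform limit of right continuous step functions. For a step function, the convergence of the sums to the integral follows from the uniform convergence of $\Gamma^n$ and the right continuity of $\Gamma$. The general case follows from the uniform bound on the variations.

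Let $\tau$ be the exit time of $x_t$ from a compact set $Q$, and let $\tau_n$ be the first point $t$ of $\Delta_n$ with $x_t\notin Q$. Then $\tau_n\downarrow\tau$. For $t\in D$, the variables $M^n_{t\wedge\tau_n}$ are uniformly bounded and converge to $M_{t\wedge\tau}f$. Hence $M_tf$ is a local martingale, and by \S4 it is a martingale.

Now let $f,f'\in C_c^\infty(X)$ have disjoint supports. Then
\[\int_{(0,t]}f'(z_{u-})\,dM_uf=\sum_{u\le t}f'(z_{u-})f(z_u)-\int_{(0,t]}f'(z_{u-})\,dL_u(f\circ S(z_{u-})).\]
So the compensator of the point process of jumps $(u,z_u)$ is the image of $\eta_L(du,dy)$ under $y\mapsto S(z_{u-})y$. The path $b$ is continuous at the times that are not atoms of $\eta$. On those times, by (\ref{gamma}), the compensator of the jumps $(u,x_u)$ is the image of $\eta^c(du,dy)$ under $y\mapsto S(x_{u-})y$. At an atom $u$, the variable $S(x_{u-})^{-1}x_u$ has distribution $\nu_u$. This proves (\ref{intensity}).
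\end{pf}

\section{Uniqueness of the triple}

Let $(b,A,\eta)$ be any extended \levy triple that represents $x_t$, and define $\Gamma$ and $L$ by (\ref{gamma}). Let $\Delta_n$ be increasing partitions with mesh tending to $0$, whose union contains the atoms of $\eta$. Define $\mu_i$, $\hat h_i$ and $b^n$ as in \S5, and put $p_i=b_{t_{i-1}}^{-1}b_{t_i}$.

\begin{lemm}\label{leuniq}
For $t\in\bigcup_n\Delta_n$ and $f\in C_c^\infty(X)$,
\[b_t=\lim_nb^n_t,\qquad\Gamma_tf=\lim_n\sum_{t_i\le t}(\mu_ip_i^{-1}-\delta_o)f.\]
\end{lemm}

\begin{pf}
Write $\Gamma_{(i)}=\Gamma_{t_i}-\Gamma_{t_{i-1}}$. For $s=t_{i-1}$, the process $S(z_s)^{-1}z_u$, $u\ge s$, is a solution for $L$ from $(s,o)$. At time $t_i$ it has the distribution of $S(b_s)yb_{t_i}^{-1}$, where $y$ has distribution $\mu_i$. Apply Lemma~\ref{lecons} to the functions $f(S(b_s)^{-1}\cdot b_s)$. The oscillation of $b$ on $[t_{i-1},t_i)$ tends to $0$ uniformly in $i$, so (N1) gives
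\begin{equation}\label{cons}
\sum_{t_i\le t}\sup_f|(\mu_ip_i^{-1}-\delta_o)f-\Gamma_{(i)}f|\to0.
\end{equation}
Here $f$ runs through the right translates of a fixed test function by a compact subset of $H$. This proves the second formula. Taking $f=\phi_j(\cdot\,p_i)$, we also obtain
\begin{equation}\label{means}
\mu_i(\phi_j)=\phi_j(p_i)+\Gamma_{(i)}(\phi_j(\cdot\,p_i))+r_{ij},\qquad\sum_{t_i\le t}|r_{ij}|\to0.
\end{equation}

Given $\varepsilon>0$, choose a finite set $J$ of atoms such that $|h_u|<\varepsilon$ for $u\in(0,t]\setminus J$, and such that the terms of (\ref{sum}) with $u\notin J$ add up to less than $\varepsilon$. For an interval ending at $u\in J$, we have $p_i\to h_u$. By (\ref{means}), $\mu_i(\phi_j)\to\nu_u(\phi_j)$, so $\hat h_i\to h_u$ as well.

For the other intervals, $|p_i|\le2\varepsilon$ when $n$ is large. For small $\varepsilon$ we then have $p_i=\exp\sum_{j\le r}\phi_j(p_i)\xi_j$, and hence
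\[|p_i^{-1}\hat h_i|\le C\sum_j|\mu_i(\phi_j)-\phi_j(p_i)|\le C\sum_j\big(|\Gamma_{(i)}\phi_j|+\varepsilon\|\Gamma_{(i)}\|+|r_{ij}|\big).\]
Because $\Lambda_t\phi_j=0$, the sum of the right side over these intervals is at most $C\varepsilon+o(1)$. Therefore $\sum_{t_i\le t}|p_i^{-1}\hat h_i|\to0$.

Finally, $b^n_tb_t^{-1}$ is the ordered product of the elements $b_{t_i}(p_i^{-1}\hat h_i)b_{t_i}^{-1}$, $t_i\le t$, and $b$ stays in a compact set on $[0,t]$. So $|b^n_tb_t^{-1}|\le C\sum_i|p_i^{-1}\hat h_i|\to0$.
\end{pf}

If two triples represent $x_t$, use partitions that contain the atoms of both. By Lemma~\ref{leuniq}, the triples have the same $b$, and then the same $\Gamma$. The jumps of $b$ and $\Gamma$ determine the $\nu_u$, and the continuous part of $\Gamma$ determines $A$ and $\eta^c$. This completes the proof of Theorem~\ref{thmain}(i).

\section{Uniqueness and existence of the process}

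The definitions of \S4 apply to $G$ itself, with the trivial subgroup and exponential coordinates. We use the following form of the existence part of \cite[Theorem 3]{liao}.

\begin{quote}
{\it For every generating function $\bar L$ on $G$, there is a rcll process $g_t$ in $G$, with $g_0=e$ and independent increments $g_s^{-1}g_t$, that is a solution for $\bar L$.}
\end{quote}

In \cite{liao}, the data are an extended \levy triple on $G$ whose drift has finite variation. To obtain them, write $\bar L$ as its continuous part, with coefficients $(\bar\beta(t),\bar A(t),\bar\eta^c(t,\cdot))$, plus its jumps $\bar\nu_u-\delta_e$. The norms of these jumps are summable on bounded intervals. The drift is the path of finite variation whose continuous part has components $\bar\beta_j(t)$ and whose jumps are the means of the $\bar\nu_u$. It is obtained by filling in each jump with a piece of a one-parameter subgroup and solving a left invariant differential equation.

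\begin{prop}\label{prwell}
Let $L$ be a generating function on $X$. There are $K$-invariant probability measures $\kappa_{s,t}$ such that every solution for $L$ is a Markov process with transition function $P_{\kappa_{s,t}}$. Moreover, there is an inhomogeneous \levy process $g_t$ in $G$, with $g_0=e$, such that $g_to$ is a solution.
\end{prop}

\begin{pf}
Take a locally finite smooth partition of unity $\{\chi_\alpha\}$ on $X$, with smooth local sections $S_\alpha$ defined near the supports. Arrange that $\chi_0=1$ and $S_0=S$ near $o$. The Markov kernel
\[\sigma F(x)=\sum_\alpha\chi_\alpha(x)F(S_\alpha(x))\]
from $X$ to $G$ is carried by the fibers of $\pi$, and it maps bounded families to bounded families. The formula $\bar L_tF=L_t(\sigma F)$ defines a generating function on $G$. Let $g_t$ be the process given by the theorem just quoted.

For $F=f\circ\pi$ and $g\in G$, we have $\sigma(F\circ g)=f\circ g$. Also, $\ell_u(f\circ g)$ depends only on $go$. Hence, for each $s$, the process $g_s^{-1}g_to$, $t\ge s$, is a solution for $L$ from $(s,o)$. Let $\kappa_{s,t}$ be its distribution at time $t$. We claim that for every solution $z$ from $(s,o)$, the variable $z_t$ has distribution $\kappa_{s,t}$.

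Let $s=t_0<\cdots<t_k=t$. Using additional randomness, define $\gamma_0=e$ and $\gamma_i=\gamma_{i-1}\vartheta_i$, where $\vartheta_i$ is drawn from $\sigma(\gamma_{i-1}^{-1}z_{t_i},\cdot)$. Then $\gamma_io=z_{t_i}$. Given $\gamma_0,\ldots,\gamma_{i-1}$ and the past of $z$ up to $t_{i-1}$, the process $\gamma_{i-1}^{-1}z_u$ is a solution from $(t_{i-1},o)$. Apply Lemma~\ref{lecons} on $X$ and on $G$. For $\Phi$ in a bounded family on $G$, both the conditional expectation of $\Phi(\vartheta_i)$ and $E\Phi(g_{t_{i-1}}^{-1}g_{t_i})$ are equal to
\[\Phi(e)+(\bar L_{t_i}-\bar L_{t_{i-1}})\Phi\]
up to errors. These errors have nonrandom bounds, uniform in $\Phi$, whose sum over $i$ tends to $0$ along partitions as in that lemma.

Let $f\in C_c(X)$ and $F\in C_c^\infty(G)$ satisfy $0\le F\le f\circ\pi$. Put $u_i(g)=EF(gg_{t_i}^{-1}g_t)$, so that
\[u_k=F,\qquad u_{i-1}(g)=Eu_i(gg_{t_{i-1}}^{-1}g_{t_i}).\]
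Given $\varepsilon>0$, there is a compact set $Q\ni e$, independent of the partition, such that $u_i\le\varepsilon$ off $Q$ for all $i$. This holds because $g_\cdot$ has rcll paths. By (N1), the functions $u_i\circ g$, $g\in Q$, lie in a bounded family that does not depend on the partition.

Let $\tau$ be the first $i$ with $\gamma_i\notin Q$, and let $\tau=k$ if there is none. Telescoping with the preceding error bounds, we get $Eu_\tau(\gamma_\tau)=u_0(e)+o(1)$. On the other hand, $u_\tau(\gamma_\tau)\le f(z_t)+\varepsilon$. Hence
\[Ef(z_t)\ge EF(g_s^{-1}g_t).\]
Letting $F\uparrow f\circ\pi$, we see that the distribution of $z_t$ dominates $\kappa_{s,t}$. Both are probability measures, so they are equal. This proves the claim.

For $k\in K$, the process $kz$ is also a solution from $(s,o)$, so $\kappa_{s,t}$ is $K$-invariant. For an arbitrary solution $z$, condition on the past at time $s$ and apply the claim to $S(z_s)^{-1}z_t$. This gives the Markov property with transition function $P_{\kappa_{s,t}}$.
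\end{pf}

\begin{pf}[Proof of Theorem~\ref{thmain}(ii)]
Given a triple, define $L$ by (\ref{gamma}). A process $x_t$ is represented by the triple exactly when $z_t=x_tb_t^{-1}$ is a solution for $L$. By Proposition~\ref{prwell}, a solution from $(0,o)$ exists and is unique in distribution. The process $x_t=z_tb_t$ is then an inhomogeneous \levy process, for which $\mu_{s,t}$ is the image of $\kappa_{s,t}$ under $y\mapsto S(b_s)^{-1}yb_t$.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cohunt}]
Given $(\beta,a,\lambda)$, Theorem~\ref{thinv} shows that $L_t=t\ell$ is a generating function. By Proposition~\ref{prwell}, it has a unique solution. The problem is invariant under time shifts, so the solution is a \levy process. By Lemma~\ref{lecons}, its distribution determines $\ell$.

Conversely, suppose that $\mu_{s,t}$ depends only on $t-s$. The formulas of Lemma~\ref{leuniq} give $b_{s+t}=b_sb_t$ and $\Gamma_{s+t}=\Gamma_s+\Gamma_t$. By right continuity, $b_t=\exp(t\beta)$ for some $\beta\in V^K$, and $\Gamma_t=t\Lambda_1$. Apply (\ref{mart}) to the test function $f(\cdot\,b_t)$, which depends smoothly on $t$. This gives the stated martingale with $\ell=\sum_j\beta_j\partial_j+\Lambda_1$.
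\end{pf}

\begin{pf}[Proof of Corollary~\ref{colift}]
Let $(b,A,\eta)$ represent $x_t$, and let $g_t$ be given by Proposition~\ref{prwell} for the associated $L$. Choose a rcll lift $a_t\in N$ of $b_t$ with $a_0=e$. Then $g_ta_t$ has independent increments, and $g_ta_to=(g_to)b_t$ has the distribution of $x_t$.
\end{pf}

\end{document}
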